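\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\SW}{SW}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\bCP}{\overline{\mathbb{CP}^2}}

\title{Smoothly slice links in exotic simply connected 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit a 2-component link that is smoothly slice in $\CP\#2\bCP$ but not in a smooth manifold homeomorphic to it. Thus sliceness, with no condition on the homology classes of the discs, detects exotic structures on closed simply connected 4-manifolds.
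We also prove that the Norman-Suzuki trick depends on the smooth structure. All $n$-component links are slice in $\#^n(S^2\times S^2)$ and in $\#^n(\CP\#\bCP)$, but for $n\equiv3\pmod4$ there is one that is slice in no symplectic manifold homeomorphic to either.
Finally, we give infinitely many smooth structures on the $K3$ surface whose sets of slice links are pairwise incomparable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One can try to tell apart two homeomorphic 4-manifolds by finding a knot or link that bounds smooth discs in only one of them. The best known form of this idea concerns homotopy 4-spheres \cite{FGMW}, but it makes sense in every homeomorphism type.

Throughout, 4-manifolds are smooth and oriented. If $X$ is closed and connected, we write $X^\circ$ for the complement of an open ball. A link $L\subset S^3=\del X^\circ$ is \emph{slice in $X$} if its components bound disjoint smooth discs in $X^\circ$. The discs may represent any homology classes, and this freedom is what makes sliceness hard to obstruct.

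Manolescu, Marengon and Piccirillo \cite{MMP} distinguished closed exotic pairs by requiring the discs to be null-homologous, and Cavallo and Stipsicz \cite{CS} studied a variant with prescribed framings. Without such constraints, Lidman and Piccirillo \cite{LP} distinguished two manifolds with $H_1=\Z/2$ and the same cohomology ring, which are not known to be homeomorphic (see \cite{Wue}). For simply connected manifolds, Marengon and McDonald \cite{MM24,MM26} proposed to use 2-component links, and found links that are not slice in the standard $\CP\#\bCP$ and $S^2\times S^2$. We show that 2-component links do detect an exotic structure on the common blow-up of these two manifolds.

Let $K$ be the knot in Figure \ref{fig:942}, and let $m(K)$ be its mirror. We denote by $L_{k,N}$ the link formed by $k$ parallel copies of $\#^N m(K)$ with pairwise linking numbers $0$.

\begin{theorem}
\label{thm:main}
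The 2-component link $L_{2,3}$ is slice in $\CP\#2\bCP$, but it is not slice in any minimal symplectic 4-manifold homeomorphic to $\CP\#2\bCP$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,thick,line cap=round,line join=round]
\foreach \x/\y in {0/2.5,1/2.5,0.5/0,0.5/1,3/0.25,3/1.25,3/2.25}{
  \draw (\x,\y)--++(1,1);
  \draw (\x,\y)++(1,0)--++(-0.38,0.38);
  \draw (\x,\y)++(0,1)--++(0.38,-0.38);}
\foreach \x/\y in {5/0.75,5/1.75}{
  \draw (\x,\y)++(1,0)--++(-1,1);
  \draw (\x,\y)--++(0.38,0.38);
  \draw (\x,\y)++(1,1)--++(-0.38,-0.38);}
\draw (0,2.5)--(0.5,2) (2,2.5)--(1.5,2);
\draw (2,3.5)--(3,3.25) (1.5,0)--(3,0.25);
\draw (4,3.25)--(5,2.75) (4,0.25)--(5,0.75);
\draw[->] (6,2.75)--(6,4.2)--(3,4.2);
\draw (3,4.2)--(0,4.2)--(0,3.5);
\draw (6,0.75)--(6,-0.7)--(0.5,-0.7)--(0.5,0);
\node at (2.05,3) {$a$};
\node at (4.05,1.75) {$b$};
\end{tikzpicture}
\caption{The Montesinos knot $K$ with tangles $2/5$, $1/3$, $-1/2$. Up to mirroring it is $9_{42}$. The crossings $a$ and $b$ are used in Lemma \ref{lem:942}.}
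\label{fig:942}
\end{figure}

Such minimal symplectic manifolds were constructed by Akhmedov and Park \cite{AP}; see also \cite{BK}. We know of no earlier example in the literature of a closed simply connected exotic pair distinguished by unconstrained sliceness.

Every $L_{k,N}$ is slice in $S^2\times S^2$, and hence in every manifold with an $S^2\times S^2$ summand. These include $p\CP\#q\bCP$ whenever $p,q\geq1$ and $p+q\geq3$. Theorem \ref{thm:main} is therefore a special case of the next result, in which basic classes are those of Seiberg-Witten theory (see Section \ref{sec:SW}).

\begin{theorem}
\label{thm:general}
Let $X$ be a closed simply connected 4-manifold, let $n=b^-(X)$, and let $N>n$.
\begin{enumerate}
\item If $X$ has a basic class, then $L_{n+1,N}$ is not slice in $X$.
\item If $X$ is minimal symplectic and $\sigma(X)<0$, then $L_{n,N}$ is not slice in $X$.
\end{enumerate}
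\end{theorem}

A central theme of \cite{MM24} is the least number $\ell(X)$ of components of a link that is not slice in $X$. The trick of Norman \cite{Nor} and Suzuki \cite{Suz}, in the form given in \cite[Proposition 1.3]{MM24}, slices every $n$-component link in $\#^n(S^2\times S^2)$ and in $\#^n(\CP\#\bCP)$. So $\ell\geq n+1$ for these manifolds. Our second main result is that this fails for exotic copies. In particular, the number $\ell(X)$ alone can detect exotic structures.

\begin{theorem}
\label{thm:norman}
For every positive $n\equiv3\pmod4$ there is an $n$-component link that is not slice in any symplectic 4-manifold homeomorphic to $\#^n(S^2\times S^2)$ or to $\#^n(\CP\#\bCP)$.
\end{theorem}

The link is a split union of cables of the trefoil. Symplectic manifolds in both homeomorphism types are given by Baykur \cite{Bay} for $n=3$, by Akhmedov, Park and Yeung \cite{APY} for odd $n\geq5$, and earlier by Baykur and Hamada \cite{BH} for odd $n\geq11$.

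In the theorems above the link is slice in the standard manifold and not in the exotic one. The proposals in \cite{FGMW} and \cite[Proposition 6.1]{MM24} run in the other direction. With more components this direction works too, for an elementary reason.

\begin{proposition}
\label{prop:complete}
Let $X$ be a closed 4-manifold with a handle decomposition without 1- and 3-handles. There is a link $L_X$ with $3b_2(X)$ components that has the following property. If $X'$ is closed and simply connected and $b_2(X')=b_2(X)$, then $L_X$ is slice in $X'$ if and only if $X'\cong X\#\Sigma$ for some homotopy 4-sphere $\Sigma$.
\end{proposition}

In Corollary \ref{cor:K3} we use this to distinguish infinitely many homotopy $K3$ surfaces.

The proofs of Theorems \ref{thm:general} and \ref{thm:norman} follow a common plan, which uses both orientations of $X$:
\begin{itemize}
\item the Seiberg-Witten invariants of $X$ force every slice disc to have negative square;
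\item if there are $b^-(X)$ discs, their complement is then definite, which constrains the position of their classes in $H_2(X)$;
\item the link is chosen so that no configuration of classes satisfies all the constraints.
\end{itemize}
For Theorem \ref{thm:general} we need a knot that gauge theory cannot tell from the unknot, in either orientation, but whose signature is large. We introduce the required properties as they come up and collect them in the Appendix. For Theorem \ref{thm:norman} we use quasipositive knots with large genus and small correction terms, together with an argument from the geometry of numbers.

\begin{remark}
We do not settle whether \emph{knots} can distinguish closed simply connected exotic pairs, and we construct no new exotic manifold. The knot case would follow from Theorem \ref{thm:norman} with $n=1$, stated for manifolds with a basic class, once such a manifold is given. The only step of our proof that fails for $n=1$ is Theorem \ref{thm:Baraglia}, which requires $b^+\equiv3\pmod4$.
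\end{remark}

\section{Review of the obstructions}

In this section $X$ is closed and simply connected. We identify $H_2(X^\circ,\del X^\circ)$, $H_2(X)$ and $H^2(X)$, all with integer coefficients.

\subsection{The signature}
Our convention is that the right-handed trefoil has signature $-2$.

\begin{theorem}[{\cite{Vir,Gil}, see \cite[Theorem 3.6]{MMP}}]
\label{thm:signature}
If a knot $A$ bounds a disc in $X^\circ$ whose class $\alpha$ is divisible by $2$, then
\[
\left|\sigma(A)+\sigma(X)-\tfrac12\alpha^2\right|\leq b_2(X).
\]
In particular, $\sigma(A)\leq2b^-(X)+\frac12\alpha^2$.
\end{theorem}

\subsection{Seiberg-Witten invariants}
\label{sec:SW}

For a characteristic class $c$ let $d(c)=\frac14(c^2-2\chi(X)-3\sigma(X))$. If $b^+(X)>1$ there is an invariant $\SW_X(c)\in\Z$. If $b^+(X)=1$, the nonzero classes of non-negative square form two \emph{half-cones}, and after choosing one of them there are two invariants $\SW^\pm_X(c)$, one for each chamber. All these vanish unless $d(c)\geq0$. For uniformity we set $\SW_X^\pm=\SW_X$ when $b^+(X)>1$.

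Suppose that $b^+(X)=1$ and $b^-(X)\leq9$. Then every $c$ with $d(c)\geq0$ lies in a half-cone, and we let $\SW_X(c)$ be the small perturbation invariant \cite{Sza}. It equals $\SW_X^+(c)$ on one half-cone and $\SW_X^-(c)$ on the other.

When $b^+(X)>1$, or when $b^+(X)=1$ and $b^-(X)\leq9$, we call $c$ a \emph{basic class} if $\SW_X(c)\neq0$. We speak of basic classes only in these two cases. They form a finite set, which is invariant under $c\mapsto-c$.

\begin{theorem}[{\cite{FS}}]
\label{thm:FS}
Let $b^+(X)\geq1$, and let $c$ be characteristic with $d(c)\geq0$.
\begin{enumerate}
\item If $E$ is the exceptional class of $\widehat X=X\#\bCP$, then
\[
|\SW^\pm_{\widehat X}(c+E)|=|\SW^\pm_{\widehat X}(c-E)|=|\SW^\pm_X(c)|.
\]
\item If $S\subset X$ is an embedded sphere with $S^2<0$ and $c\cdot S+S^2\geq0$, then
\[
|\SW^\pm_X(c+2S)|=|\SW^\pm_X(c)|.
\]
\end{enumerate}
\end{theorem}

When $b^+(X)=1$, each equality holds in each chamber. Indeed, the formulas come from stretching the neck around the sphere, with a perturbation supported away from it. Both chambers contain such perturbations, and since the period point becomes orthogonal to $S$, the chamber is the same for $c$ and $c+2S$. See \cite[Section 1]{OS00} for this point.

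We say that $X$ is \emph{SW-minimal} if it has a basic class $\kappa$ such that
\begin{equation}
\label{eq:minimal}
(\kappa-\kappa')^2\notin\{-4,-8\}\qquad\text{for every basic class }\kappa'.
\end{equation}
For example, this holds if the only basic classes are $\pm\kappa$ and $\kappa^2\geq0$. The following is a consequence of well-known results.

\begin{lemma}
\label{lem:symplectic}
If $(X,\omega)$ is minimal symplectic and $\sigma(X)<0$, then $X$ is SW-minimal.
\end{lemma}

\begin{proof}
Let $\kappa$ be the canonical class. We show that $\kappa$ is basic and that $(\kappa-\kappa')^2\geq0$ for every basic class $\kappa'$.

If $b^+(X)>1$, then $\kappa$ is basic by \cite{Tau94}. For $\kappa'\neq\kappa$, Taubes \cite{Tau96} represents $\frac12(\kappa-\kappa')$ by an embedded symplectic surface whose only components of negative square are exceptional spheres. By minimality there are none.

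Now let $b^+(X)=1$. Since $X$ is minimal with $\sigma(X)<0$, it is neither rational nor ruled. Hence $\kappa^2\geq0$ and $\kappa\cdot[\omega]\geq0$ by \cite{Liu}. So $b^-(X)\leq9$, and $\kappa\cdot[\omega]>0$ because $\kappa$ lies in a half-cone. In Taubes' chamber the invariant of $-\kappa$ is $\pm1$, and the invariant of $c$ vanishes if $c\cdot[\omega]<-\kappa\cdot[\omega]$ \cite{Tau94,Tau95}. For classes with $c\cdot[\omega]<0$ this chamber is the small perturbation chamber. Thus $\kappa$ is basic, and $(\kappa-\kappa')\cdot[\omega]\geq0$ for every basic class $\kappa'$.

The last inequality holds for every symplectic form with canonical class $\kappa$. Since $X$ is minimal, the classes of these forms fill the interior of a half-cone \cite[Theorem 3]{LL}. A class that pairs non-negatively with all of them has non-negative square.
\end{proof}

\subsection{Quasipositive knots}

The next inequality is proved with the Bauer-Furuta invariant. We state it only for discs.

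\begin{theorem}[{\cite{Bar}}]
\label{thm:Baraglia}
Suppose that $b^+(X)\equiv3\pmod4$, and that $\kappa$ is characteristic with $d(\kappa)=0$ and $\SW_X(\kappa)$ odd. If a quasipositive knot $A$ bounds a disc in $X^\circ$ in the class $\alpha$, then
\[
\alpha^2+|\kappa\cdot\alpha|\leq-2g_4(A).
\]
\end{theorem}

\subsection{Correction terms}

The correction terms $d(Y,\mathfrak s)$ of rational homology spheres add under connected sum and change sign with the orientation \cite{OS03a}.

\begin{theorem}[{\cite[Theorem 9.6]{OS03a}}]
\label{thm:OS}
Let $W$ be a compact negative definite 4-manifold whose boundary $Y$ is a rational homology sphere. Every spin$^c$ structure $\mathfrak s$ on $W$ satisfies $c_1(\mathfrak s)^2+b_2(W)\leq4d(Y,\mathfrak s|_Y)$.
\end{theorem}

Let $p>0$, and let $\mathfrak s$ be a spin$^c$ structure on the trace of $p$-surgery on a knot $A$. Suppose that $c_1(\mathfrak s)$ evaluates to $x$ on a generator of $H_2$, with $|x|\leq p$. The formula of Ni and Wu \cite[Proposition 1.6]{NW} gives
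\begin{equation}
\label{eq:NiWu}
4d(S^3_p(A),\mathfrak s)\geq\frac{x^2}{p}-1-8V_0(A),
\end{equation}
where $V_0(A)=-\frac12d(S^3_1(A))$.

\section{Slice links and handle decompositions}
\label{sec:handles}

Suppose that the components $L_i$ of a link $L$ bound disjoint discs in $X^\circ$, in classes $\alpha_i$. We will use four standard facts.
\begin{enumerate}[label=\textbf{(F\arabic*)},ref=(F\arabic*)]
\item\label{F1} For $i\neq j$ we have $\alpha_i\cdot\alpha_j=-\lk(L_i,L_j)$.
\item\label{F2} The removed ball, together with neighbourhoods of the discs, is the trace of $m(L)$ with framings $\alpha_i^2$.
\item\label{F3} If $\alpha_i^2=0$, then disjoint push-offs of the $i$-th disc are bounded by parallel copies of $L_i$ with linking numbers $0$.
\item\label{F4} If $m(L)$ bounds disjoint discs in $Y^\circ$ in classes $\beta_i$, then the classes $\alpha_i-\beta_i$ are represented by disjoint embedded spheres in $X\#Y$.
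\end{enumerate}

\begin{lemma}
\label{lem:parallel}
Any number of parallel copies of a knot $A$, with pairwise linking numbers $0$, form a link that is slice in $S^2\times S^2$.
\end{lemma}

\begin{proof}
This is the Norman-Suzuki trick. The double of the $0$-trace of $m(A)$ is $S^2\times S^2$. The core of the 2-handle attached along $m(A)$ is a slice disc for $A$ of square $0$, so \ref{F3} applies.
\end{proof}

If the framings are prescribed, then by \ref{F2} slicing a Kirby diagram amounts to embedding the handlebody; this is the point of view of \cite{CS}. Parallel copies allow us to record the framings as linking numbers.

\begin{proof}[Proof of Proposition \ref{prop:complete}]
Take a Kirby diagram for $X$ with $b=b_2(X)$ 2-handles and no 1- or 3-handles. Its linking matrix $Q$ is unimodular. Replace each component by three copies, parallel with respect to its framing, and let $L_X$ be the mirror of the result. Parallel copies of the cores show that $L_X$ is slice in $X$, and hence in every $X\#\Sigma$.

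Conversely, let $L_X$ be slice in $X'$, and let $\alpha_i$, $\alpha_i'$, $\alpha_i''$ be the classes of the discs on the three copies of the $i$-th component. By \ref{F1},
\[
\alpha_i\cdot\alpha_j''=\alpha_i'\cdot\alpha_j''=\alpha_i\cdot\alpha_j'=Q_{ij}\qquad\text{for all }i,j.
\]
Since $\det Q=\pm1$ and $b_2(X')=b$, the $\alpha_j''$ form a basis of $H_2(X')$. Hence $\alpha_i=\alpha_i'$, and so $\alpha_i^2=Q_{ii}$. By \ref{F2}, $X^\circ$ embeds in $X'$. Thus $X'\cong X\#\Sigma$, where $\Sigma$ is simply connected and $b_2(\Sigma)=0$.
\end{proof}

\begin{corollary}
\label{cor:K3}
There are manifolds $X_1,X_3,X_5,\dots$ homeomorphic to the $K3$ surface, with $X_1$ standard, and 66-component links $L_1,L_3,L_5,\dots$ such that $L_p$ is slice in $X_q$ if and only if $p=q$.
\end{corollary}

\begin{proof}
Let $X_p=E(2)_p$ be the elliptic surface with one multiple fibre, of odd multiplicity $p$. It is homeomorphic to $K3$ and has exactly $p$ basic classes \cite[Section 3.3]{GS}. It has a handle decomposition without 1- and 3-handles by \cite{Gom}; see also \cite[Section 8.3]{GS}. Connected sum with a homotopy sphere does not change the number of basic classes, so we can take $L_p=L_{X_p}$.
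\end{proof}

\section{A 2-component link not slice in an exotic \texorpdfstring{$\CP\#2\bCP$}{twice blown-up CP2}}

In this section we prove Theorems \ref{thm:main} and \ref{thm:general}. We fix a closed simply connected 4-manifold $X$ that has a basic class. We suppose that a $k$-component link $L$ bounds disjoint discs in $X^\circ$, and we call their classes $\alpha_1,\dots,\alpha_k$.

\subsection{The shape of the link and its signature}

Our first two assumptions are:
\begin{enumerate}[label=\textbf{(A\arabic*)},ref=(A\arabic*)]
\item\label{A1} $L$ consists of $k$ parallel copies of a knot $A$, with pairwise linking numbers $0$.
\item\label{A2} $\sigma(A)>2b^-(X)$.
\end{enumerate}

\begin{lemma}
\label{lem:even}
Assume \ref{A1} and \ref{A2}. Then the $\alpha_i$ are pairwise orthogonal. If $\alpha_i^2\leq0$, then $\alpha_i$ is not divisible by $2$. In particular, no $\alpha_i$ is zero.
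\end{lemma}

\begin{proof}
The first claim is \ref{F1}, and the second follows from Theorem \ref{thm:signature}.
\end{proof}

\subsection{Ruling out classes of non-negative square}

Let $E_1,\dots,E_N$ be the standard basis of $H_2(\#^N\bCP)$. We next assume:
\begin{enumerate}[label=\textbf{(A\arabic*)},ref=(A\arabic*),start=3]
\item\label{A3} For some $N$, the knot $m(A)$ bounds a disc in $(\#^N\bCP)^\circ$ in the class $E_1+\dots+E_N$.
\end{enumerate}
The signs of the $E_j$ are immaterial, since complex conjugation changes them one at a time. The effect of \ref{A3} is that, for Seiberg-Witten theory, a disc bounded by $A$ behaves like an embedded sphere.

\begin{lemma}
\label{lem:adjunction}
Let $A$ satisfy \ref{A3} and bound a disc in $X^\circ$ in a class $\alpha\neq0$.
\begin{enumerate}
\item We have $\alpha^2<0$.
\item If $\kappa$ is a basic class with $|\kappa\cdot\alpha|\geq-\alpha^2$, then one of $\kappa\pm2\alpha$ is a basic class.
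\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{F4}, the class $S=\alpha+E_1+\dots+E_N$ is represented by a sphere in $X\#N\bCP$. We may increase $N$ by blowing up and tubing to the new exceptional spheres, so we can assume that $S^2=\alpha^2-N<0$.

Let $c\in H_2(X)$ be characteristic, and put $\hat c=c-\sum E_j$. Then $d(\hat c)=d(c)$, and
\[
\hat c\cdot S+S^2=c\cdot\alpha+\alpha^2,\qquad \hat c+2S=c+2\alpha+\textstyle\sum E_j.
\]
Also $d(c+2\alpha)=d(c)+c\cdot\alpha+\alpha^2$. The two parts of Theorem \ref{thm:FS} therefore give
\begin{equation}
\label{eq:relation}
|\SW_X^\pm(c+2\alpha)|=|\SW_X^\pm(c)|\qquad\text{if }d(c)\geq0\text{ and }c\cdot\alpha+\alpha^2\geq0.
\end{equation}
By reversing the sphere we get the same statement for $-\alpha$. From now on we use only \eqref{eq:relation}, so we are free to change the sign of $\alpha$.

For (1), suppose that $\alpha^2\geq0$, and let $\kappa$ be a basic class. Choose the sign of $\alpha$ so that $\kappa\cdot\alpha\geq0$. If $b^+(X)=1$, do so by placing $\alpha$ in the half-cone of $\kappa$, which then contains $\kappa+2r\alpha$ for all $r\geq0$. By \eqref{eq:relation} and induction, all the classes $\kappa+2r\alpha$ are basic. This is impossible, because there are finitely many basic classes.

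For (2), choose the sign so that $\kappa\cdot\alpha\geq-\alpha^2>0$, and apply \eqref{eq:relation} with $c=\kappa$. If $b^+(X)=1$, note that $\kappa\cdot(\kappa+2\alpha)>0$, so the two classes lie in the same half-cone.
\end{proof}

\subsection{Maximal families of negative classes}

No known adjunction inequality bounds $\alpha_i^2$ from below. When $k=b^-(X)$ we can use Donaldson's theorem instead, provided that $A$ also behaves like the unknot in the opposite orientation:
\begin{enumerate}[label=\textbf{(A\arabic*)},ref=(A\arabic*),start=4]
\item\label{A4} For some $N$, the knot $m(A)$ bounds a null-homologous disc in $(\#^N\CP)^\circ$.
\end{enumerate}
Conditions of this kind were introduced by Cochran and Gompf \cite{CG}. The lattice argument below is of a type familiar from the study of lens spaces; compare \cite{Lis,AMP}.

\begin{lemma}
\label{lem:three}
Assume \ref{A1} and \ref{A4}. Suppose that $k=b^-(X)>b^+(X)$ and that $\alpha_i^2=-p_i<0$ for all $i$. Then one of the following holds:
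\begin{enumerate}[label=\textup{(\roman*)}]
\item $p_i=1$ for some $i$;
\item $p_i=4$ and $\alpha_i$ is divisible by $2$, for some $i$;
\item $p_i=p_j=2$ and $\alpha_i+\alpha_j$ is divisible by $2$, for some $i\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (i) fails, so that $p_i\geq2$ for all $i$.

\underline{Step 1: a definite manifold.}
By \ref{A4} and \ref{F3}, the link $m(L)$ bounds disjoint null-homologous discs in $(\#^N\CP)^\circ$. By \ref{F4}, the classes $\alpha_i$ are represented by disjoint spheres in $X'=X\#N\CP$. Let $\nu=\bigsqcup\nu_i$ be a closed tubular neighbourhood of these spheres, let $Y=\del\nu$, and let $W$ be the closure of $X'\setminus\nu$. The $\alpha_i$ span a maximal negative definite subspace, so $W$ is positive definite and $b_2(W)=b^+(X)+N$.

Let $P_i$ be the linear plumbing of $p_i-1$ spheres of square $+2$. As oriented manifolds, $\del P_i$ and $\del\nu_i$ are both the result of $(-p_i)$-surgery on the unknot. With $P=\bigsqcup P_i$, we can therefore form the closed positive definite manifold $Z=W\cup_YP$.

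By Donaldson's theorem \cite{Don}, $H_2(Z)/\mathrm{Tors}$ is the standard diagonal lattice. The generators of the $N$ copies of $\CP$ are orthogonal to all $\alpha_i$, so they come from $H_2(W)$. In $Z$ they give $N$ orthonormal vectors orthogonal to $H_2(P)$. Splitting these off, we obtain an isometric embedding
\[
H_2(P)\hookrightarrow\Z^r,\qquad r=b^+(X)+\sum_{i=1}^k(p_i-1)<\sum_{i=1}^kp_i.
\]

\underline{Step 2: the lattice embedding.}
Each sphere of $P$ maps to a vector of square $2$, which is supported on two coordinates. Suppose that no two of these vectors have the same support. Then orthogonal vectors have disjoint supports, while adjacent vectors share exactly one coordinate. So $P_i$ occupies $p_i$ coordinates, and different $P_i$ occupy disjoint sets of coordinates. This contradicts $r<\sum p_i$.

Hence two of the spheres give vectors $u$ and $v$ with the same support. They are linearly independent, so $u\cdot v=0$, and $u+v$ is divisible by $2$. Every vector $w$ then satisfies $w\cdot u\equiv w\cdot v\pmod2$, so $u$ and $v$ have the same neighbours in the plumbing graph. This graph is a disjoint union of paths, which leaves two cases.
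\begin{itemize}
\item The vertices $u$ and $v$ are the ends of a path with three vertices. Then $p_i=4$ for the corresponding $i$, and we set $\beta=\alpha_i$.
\item Both vertices are isolated. Then $p_i=p_j=2$ for the corresponding $i\neq j$, and we set $\beta=\alpha_i+\alpha_j$.
\end{itemize}

\underline{Step 3: $\beta$ is divisible by $2$.}
Choose $e\in H_2(Z)$ such that $2e-u-v$ is torsion, and let $(e_W,e_P)$ be its image in $H_2(Z,Y)=H_2(W,Y)\oplus H_2(P,Y)$. Then $e_W$ is torsion, and $e_P=\frac12(u+v)$ in the torsion-free group $H_2(P,Y)$.

We have $H_1(Y)=H_2(P,Y)/H_2(P)=\bigoplus\Z/p_i$. Thus $\del e_P$ is the element of order two in each summand that corresponds to $u$ or $v$, and is zero in the others. The image of $\alpha_i$ in $H_2(\nu_i,\del\nu_i)\cong\Z$ is $p_i$ times a generator. So $\frac12\beta$ is a class in $H_2(\nu,Y)$, and it has the same boundary as $e_P$.

It follows that $(e_W,\frac12\beta)\in H_2(X',Y)$ has zero boundary, and so it lifts to some $e'\in H_2(X')$. Since $H_2(Y)=0$ and $H_2(X')$ is torsion-free, $2e'=\beta$. Finally, $H_2(X)$ is a direct summand of $H_2(X')$, so $\beta$ is divisible by $2$ in $H_2(X)$.
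\end{proof}

\subsection{Ruling out the three remaining cases}

\begin{theorem}
\label{thm:assumptions}
Let $X$ be a closed simply connected 4-manifold with a basic class, and let $L$ be a $k$-component link that satisfies \ref{A1}--\ref{A4} and is slice in $X$. Then $k\leq b^-(X)$. If $X$ is SW-minimal and $\sigma(X)<0$, then $k<b^-(X)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:even} and \ref{lem:adjunction}(1), the $\alpha_i$ are pairwise orthogonal and have negative square. Hence $k\leq b^-(X)$.

Now suppose that $\kappa$ is a basic class satisfying \eqref{eq:minimal}, and that $k=b^-(X)>b^+(X)$. We go through the cases of Lemma \ref{lem:three}.

In case (i), $\kappa\cdot\alpha_i$ is odd. By Lemma \ref{lem:adjunction}(2) there is a basic class $\kappa'=\kappa\pm2\alpha_i$. It has $(\kappa-\kappa')^2=-4$, contrary to \eqref{eq:minimal}.

Case (ii) contradicts Lemma \ref{lem:even}.

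In case (iii), write $\alpha_i+\alpha_j=2e$. Then $e^2=-1$, so $\kappa\cdot e$ is odd. The numbers $\kappa\cdot\alpha_i$ and $\kappa\cdot\alpha_j$ are even and their sum $2\kappa\cdot e$ is nonzero, so we may assume that $|\kappa\cdot\alpha_i|\geq2$. By Lemma \ref{lem:adjunction}(2) there is a basic class $\kappa'=\kappa\pm2\alpha_i$. It has $(\kappa-\kappa')^2=-8$, contrary to \eqref{eq:minimal}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:general}}

It remains to find a suitable knot. Conditions \ref{A3} and \ref{A4} force the invariant $\tau$ to vanish, while \ref{A2} asks for nonzero signature. The knot $9_{42}$ is known to have both features \cite{OS03b}, and it bounds the discs that we need.

\begin{lemma}
\label{lem:942}
The knot $K$ in Figure \ref{fig:942} has the following properties:
\begin{enumerate}
\item it bounds a null-homologous disc in $(\CP)^\circ$;
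\item $\sigma(K)=-2$;
\item it bounds a disc in $(\bCP)^\circ$ whose class generates $H_2(\bCP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagram consists of three vertical columns of crossings, with a horizontal clasp on top of the left column. Following the orientation, one finds that the two crossings of the clasp and the three crossings of the middle column are positive. The four crossings of the left and right columns are negative.

Changing the crossing $a$ undoes the clasp, after which the left column untwists. What remains is the pretzel knot $P(3,-2)$, which is trivial. A knot that is unknotted by changing one positive crossing bounds a null-homologous disc in $(\CP)^\circ$ \cite{CG}. This proves (1).

The same crossing change shows that $\sigma(K)\in\{-2,0\}$. The determinant of $K$ is $30\,|\frac25+\frac13-\frac12|=7$. A knot whose determinant is $3$ modulo $4$ has signature $2$ modulo $4$, which proves (2).

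For (3), take the oriented resolutions at $a$ and $b$, and remove the other crossing of the clasp by a Reidemeister I move. The result is the pretzel link $P(2,2,-2)$, which as an unoriented link is a $(3,\pm3)$ torus link. It has three components and is obtained from $K$ by two oriented band moves, so the cobordism between them is connected and planar.

The three columns now contribute linking numbers $-1$, $+1$, $-1$. After reversing the component that runs through the left and right columns, all three become $+1$. So the link is the positive torus link $T_{3,3}$ with one component reversed.

Now $T_{3,3}$ is the link of three complex lines through the origin of $\mathbb C^2$. Their proper transforms in the blow-up $(\bCP)^\circ$ of the 4-ball are disjoint discs, all representing the same generator $g$. Reverse one of them and attach all three to the planar cobordism. We get a disc bounded by $K$ in the class $\pm(g+g-g)=\pm g$.
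\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $A=\#^Nm(K)$. Then $\sigma(A)=2N>2b^-(X)$, and boundary connected sums of the discs from Lemma \ref{lem:942} show that $A$ satisfies \ref{A3} and \ref{A4}. So $L_{k,N}$ satisfies \ref{A1}--\ref{A4}. Part (1) follows from Theorem \ref{thm:assumptions}. Part (2) follows from the same theorem and Lemma \ref{lem:symplectic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:parallel}, $L_{2,3}$ is slice in $(S^2\times S^2)\#\bCP\cong\CP\#2\bCP$. A simply connected symplectic 4-manifold has odd $b^+$. So one that is homeomorphic to $\CP\#2\bCP$ has $b^+=1$ and $b^-=2$ in its symplectic orientation, and Theorem \ref{thm:general}(2) applies if it is minimal.
\end{proof}

\begin{remark}
The symplectic form was used only to check SW-minimality. For instance, $L_{2,3}$ is also not slice in any smooth structure on $\CP\#2\bCP$ that has exactly one pair of basic classes. It is topologically slice in all these manifolds, because they are homeomorphic to the standard one.
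\end{remark}

\section{An \texorpdfstring{$n$}{n}-component link not slice in an exotic \texorpdfstring{$\#^n(S^2\times S^2)$}{sum of copies of S2 x S2}}

Lemma \ref{lem:three} has no analogue in signature zero, since $\#^n(S^2\times S^2)$ contains $n$ disjoint spheres of arbitrarily negative squares. We will show instead that the classes of $n$ disjoint negative discs always come close to violating the adjunction inequality for spheres. Theorem \ref{thm:Baraglia} then closes the gap.

\subsection{The link}

For $t\geq2$, let $C_t$ be the $(t,1)$-cable of the right-handed trefoil. This knot has genus $t$ and is strongly quasipositive \cite{Hed08,Hed10}, so its slice genus equals its genus \cite{Rud}. By Wu's cabling formula \cite{Wu}, a $(t,1)$-cable has the same $V_0$ as its companion. Thus
\begin{equation}
\label{eq:cable}
g_4(C_t)=t,\qquad V_0(C_t)=1.
\end{equation}
The contrast between $V_0$ and other genus bounds for cables was used by Sato \cite{Sat} to obstruct null-homologous discs in definite manifolds.

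Our link is the split union of $n$ copies of $C_t$. The second part of the next lemma is a version, for knot traces, of the bounds of Ruberman \cite{Rub} and Strle \cite{Str} for surfaces with definite complement.

\begin{lemma}
\label{lem:box}
Let $X$ be closed and simply connected, with $b^+(X)=b^-(X)=n\equiv3\pmod4$. Let $\kappa$ be characteristic with $d(\kappa)=0$ and $\SW_X(\kappa)$ odd. Suppose that the split union of $n$ copies of $C_t$ is slice in $X$, with discs in classes $\alpha_i$, and put $p_i=-\alpha_i^2$. Then the $\alpha_i$ are pairwise orthogonal, and:
\begin{enumerate}
\item $|\kappa\cdot\alpha_i|\leq p_i-2t$ for all $i$;
\item if $c$ is characteristic and $|c\cdot\alpha_i|\leq p_i$ for all $i$, then $c^2\geq-8n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orthogonality is \ref{F1}, and (1) follows from Theorem \ref{thm:Baraglia} and \eqref{eq:cable}. In particular all $p_i$ are positive.

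Let $\overline X$ be $X$ with the opposite orientation. By \ref{F2}, it contains the boundary connected sum of the traces of $p_i$-surgery on $C_t$. This piece is positive definite of rank $n$, with boundary $Y=\#_iS^3_{p_i}(C_t)$. Its complement $W\subset\overline X$ is therefore negative definite, with $b_2(W)=n$ and $\del W=-Y$.

Let $\mathfrak s$ be the spin$^c$ structure on $\overline X$ with first Chern class $c$, and let $x_i=c\cdot\alpha_i$. Theorem \ref{thm:OS}, together with \eqref{eq:NiWu} and \eqref{eq:cable}, gives
\[
(c|_W)^2+n\leq-4d(Y,\mathfrak s|_Y)\leq-\sum_i\frac{x_i^2}{p_i}+n+8n.
\]
The square of $c$ in $\overline X$ is $(c|_W)^2+\sum x_i^2/p_i$, so it is at most $8n$. Its square in $X$ has the opposite sign.
\end{proof}

\subsection{Short vectors in an indefinite lattice}

We now prove that the two conclusions of Lemma \ref{lem:box} are incompatible for large $t$.

Let $\Lambda$ be a unimodular lattice of signature $(n,n)$, and let $P\subset\Lambda\otimes\R$ be a negative definite subspace of dimension $n$. Let $\iota$ be the involution that is $-1$ on $P$ and $+1$ on $P^\perp$. Then $\|x\|^2=x\cdot\iota x$ defines a Euclidean norm. For this norm $\Lambda$ has covolume $1$, and $|x\cdot y|\leq\|x\|\,\|y\|$. The symbol $\perp$ will always refer to the indefinite form.

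\begin{lemma}
\label{lem:short}
For all integers $n\geq0$ and $C\geq1$ there is $R=R(n,C)\geq1$ such that, for every $\Lambda$ and $P$ as above, one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item there is a characteristic $c\in\Lambda$ with $\|c\|\leq R$ and $c^2<-C$;
\item there are linearly independent $F_1,\dots,F_n\in\Lambda$ with $\|F_j\|\leq R$ and $F_i\cdot F_j=0$ for all $i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$, (b) holds trivially. Let $n\geq1$.

Suppose first that all nonzero vectors of $\Lambda$ have norm at least $1$. By Minkowski's second theorem, the successive minima of $\Lambda$ are then bounded above in terms of $n$. The characteristic vectors form a coset of $2\Lambda$, so there is $\rho=\rho(n)$ such that every point lies within distance $\rho$ of a characteristic vector. Take $x\in P$ with $\|x\|=2\rho+C$, and take such a vector $c$ near it. Then $\|c\|\leq3\rho+C$ and $c^2\leq\rho^2-(\rho+C)^2<-C$. So (a) holds once $R\geq3\rho+C$.

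Otherwise there is a primitive $F\in\Lambda$ with $\|F\|<1$. Since $F^2$ is an integer, $F^2=0$. The plane spanned by $F$ and $\iota F$ is $\iota$-invariant and has signature $(1,1)$. Hence $V=\{F,\iota F\}^\perp$ is $\iota$-invariant, and $F^\perp=V\oplus\R F$.

Choose $G\in\Lambda$ with $F\cdot G=1$. There is an orthogonal splitting $\Lambda=\langle F,G\rangle\oplus\Lambda_0$, where $\Lambda_0$ is unimodular of signature $(n-1,n-1)$. Projection along $F$ maps $\Lambda_0$ onto a lattice $\Lambda'\subset V$ and preserves the indefinite form. The restriction of $\|\cdot\|$ to $V$ is the norm defined by $P\cap V$, so the inductive hypothesis applies to $\Lambda'$.

The lifts to $\Lambda\cap F^\perp$ of a vector $x'\in\Lambda'$ are the vectors $x_0+rF$, where $x_0\in\Lambda_0$ is fixed and $r\in\Z$. For either parity of $r$ there is a lift of norm at most $\|x'\|+1$. Lifting preserves all products. If $x'$ is characteristic in $\Lambda'$ and $r\equiv G^2\pmod2$, then the lift is characteristic in $\Lambda$.

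So (a) for $\Lambda'$ implies (a) for $\Lambda$. Likewise (b) for $\Lambda'$ implies (b) for $\Lambda$, after we add $F$ to the lifted vectors. We can take $R(n,C)=\max\{3\rho+C,\,R(n-1,C)+1\}$.
\end{proof}

\subsection{Ruling out all configurations}

\begin{lemma}
\label{lem:lattice}
Let $n$ and $C$ be positive integers, and let $q$ be a nonzero integer. There is $T=T(n,C,q)>0$ with the following property. Let $\Lambda$ be a unimodular lattice of signature $(n,n)$, and let $\kappa\in\Lambda$ be characteristic with $\kappa^2=q$. Let $\alpha_1,\dots,\alpha_n\in\Lambda$ be pairwise orthogonal, with $\alpha_i^2=-p_i$ and
\[
|\kappa\cdot\alpha_i|\leq p_i-T\qquad\text{for all }i.
\]
Then there is a characteristic $c\in\Lambda$ with $c^2<-C$ and $|c\cdot\alpha_i|\leq p_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $R=R(n,C)$, and set
\[
T=\max\left\{9n^2(C+2)^2R^2,\ 2\cdot3^n(|q|+C)\right\}.
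\]
The hypothesis gives $p_i\geq T$. We apply Lemma \ref{lem:short} with $P$ the span of the $\alpha_i$, so that $\|\alpha_i\|=\sqrt{p_i}$. In case (a) we are done, because $|c\cdot\alpha_i|\leq R\sqrt{p_i}\leq p_i$.

In case (b), let $I_\R$ be the real span of the $F_j$, and let $I=\Lambda\cap I_\R$. Since $I_\R$ is isotropic of dimension $n$, we have $I_\R^\perp=I_\R$ and $\Lambda\otimes\R=P\oplus I_\R$. So every $x\in\Lambda$ can be written uniquely as
\[
x=\sum_iy_i(x)\,\alpha_i+f,\qquad f\in I_\R.
\]
The homomorphism $y=(y_1,\dots,y_n)\colon\Lambda\to\Q^n$ has kernel $I$. Its image contains $\Z^n$ with some finite index $D$.

\underline{Case 1: $D\leq3^n$.}
Since $\kappa^2\neq0$, we have $\kappa\notin I$, so $y_j(\kappa)\neq0$ for some $j$. The functional $Dy_j$ is integer-valued on $\Lambda$, so it is the pairing with some $G\in\Lambda$. It vanishes on $I$, so $G\in I$. Thus
\[
G^2=0,\qquad G\cdot\kappa\neq0,\qquad |G\cdot\alpha_i|\leq D\text{ for all }i.
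\]
Change the sign of $G$ if necessary so that $G\cdot\kappa>0$, and let $c=\kappa-2(|q|+C)G$. This vector is characteristic, and $c^2\leq q-4(|q|+C)<-C$. Moreover
\[
|c\cdot\alpha_i|\leq p_i-T+2D(|q|+C)\leq p_i.
\]

\underline{Case 2: $D>3^n$.}
Divide $(\R/\Z)^n$ into $3^n$ cubes of side $\frac13$. Two of the $D$ points of $y(\Lambda)/\Z^n$ lie in the same cube. Their difference gives $x\in\Lambda$ with $y(x)\neq0$ and $|y_i(x)|\leq\frac13$ for all $i$. Let $a=\sum y_i(x)\alpha_i$. The numbers $a\cdot F_j=x\cdot F_j$ are integers, and they are not all zero because $x\notin I$.

Next, $I$ contains a characteristic vector. Indeed, any characteristic $w_0$ pairs evenly with the isotropic lattice $I$. As $I$ is primitive and $\Lambda$ is unimodular, there is $z\in\Lambda$ with $2z\cdot F=w_0\cdot F$ for all $F\in I$. Then $w=w_0-2z$ is characteristic and lies in $I$.

For any integers $r_j$, the vector
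\[
c=2x+w+2\sum_jr_jF_j=2a+\sum_js_jF_j
\]
is characteristic, and as $r_j$ varies the real number $s_j$ runs through a coset of $2\Z$. Choose the $r_j$ so that $C\leq|s_j|\leq C+2$ and $s_j(a\cdot F_j)\leq0$. Since $a^2\leq0$,
\[
c^2=4a^2+4\sum_js_j(a\cdot F_j)\leq-4C.
\]
Finally, $\sqrt{p_i}\geq3n(C+2)R$, so
\[
|c\cdot\alpha_i|\leq\tfrac23p_i+n(C+2)R\sqrt{p_i}\leq p_i.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:norman}}

We prove a statement that does not mention symplectic forms.

\begin{theorem}
\label{thm:norman-general}
Let $n\equiv3\pmod4$ be positive, and let $2t\geq T(n,8n,4n+4)$. Let $X$ be a closed simply connected 4-manifold with $b^+(X)=b^-(X)=n$. Suppose that $\SW_X(\kappa)$ is odd for some $\kappa$ with $d(\kappa)=0$. Then the split union of $n$ copies of $C_t$ is not slice in $X$.
\end{theorem}

\begin{proof}
We have $\kappa^2=2\chi(X)=4n+4$. Suppose that the link is slice. By Lemma \ref{lem:box}(1), the classes of the discs satisfy the hypothesis of Lemma \ref{lem:lattice}, with $\Lambda=H_2(X)$ and $C=8n$. The resulting characteristic class contradicts Lemma \ref{lem:box}(2).
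\end{proof}

If $X$ is symplectic, its canonical class has $d=0$ and invariant $\pm1$ by \cite{Tau94}. The bound on $t$ depends only on $n$, so Theorem \ref{thm:norman-general} implies Theorem \ref{thm:norman}.

\appendix

\section*{Appendix: The conditions on the link in Theorem \ref{thm:assumptions}}

\begin{enumerate}
\item[\ref{A1}] $L$ consists of $k$ parallel copies of a knot $A$, with pairwise linking numbers $0$.
\item[\ref{A2}] $\sigma(A)>2b^-(X)$.
\item[\ref{A3}] For some $N$, the knot $m(A)$ bounds a disc in $(\#^N\bCP)^\circ$ in the class $E_1+\dots+E_N$.
\item[\ref{A4}] For some $N$, the knot $m(A)$ bounds a null-homologous disc in $(\#^N\CP)^\circ$.
\end{enumerate}
Condition \ref{A1} alone makes $L$ slice in $S^2\times S^2$. Conditions \ref{A1}--\ref{A3} suffice for the bound $k\leq b^-(X)$.

\begin{thebibliography}{FGMW10}

\bibitem[AMP22]{AMP}
Paolo Aceto, Duncan McCoy, and JungHwan Park.
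Definite fillings of lens spaces.
arXiv:2208.02586, 2022.

\bibitem[AP10]{AP}
Anar Akhmedov and B.~Doug Park.
Exotic smooth structures on small 4-manifolds with odd signatures.
\emph{Invent. Math.}, 181(3):577--603, 2010.

\bibitem[APY26]{APY}
Anar Akhmedov, B.~Doug Park, and Sai-Kee Yeung.
Symplectic configurations on Dolgachev surfaces and exotic four-manifolds.
arXiv:2612.04852, 2026.

\bibitem[Bar23]{Bar}
David Baraglia.
On the slice genus of quasipositive knots in indefinite 4-manifolds.
\emph{Selecta Math. (N.S.)}, 29, 2023.

\bibitem[Bay26]{Bay}
R.~\.Inan\c{c} Baykur.
Small exotic 4-manifolds with signature zero.
arXiv:2611.39081, 2026.

\bibitem[BH23]{BH}
R.~\.Inan\c{c} Baykur and Noriyuki Hamada.
Exotic 4-manifolds with signature zero.
arXiv:2305.10908, 2023.

\bibitem[BK26]{BK}
Scott Baldridge and Paul Kirk.
A symplectic genus 2 surface in an exotic $\CP\#2\bCP$ with simply connected complement.
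arXiv:2612.00541, 2026.

\bibitem[CG88]{CG}
Tim~D. Cochran and Robert~E. Gompf.
Applications of Donaldson's theorems to classical knot concordance, homology 3-spheres and property P.
\emph{Topology}, 27(4):495--512, 1988.

\bibitem[CS21]{CS}
Alberto Cavallo and Andr\'as~I. Stipsicz.
Traces of links and simply connected 4-manifolds.
arXiv:2108.07621, 2021.

\bibitem[Don87]{Don}
Simon~K. Donaldson.
The orientation of Yang-Mills moduli spaces and 4-manifold topology.
\emph{J. Differential Geom.}, 26(3):397--428, 1987.

\bibitem[FGMW10]{FGMW}
Michael~H. Freedman, Robert~E. Gompf, Scott Morrison, and Kevin Walker.
Man and machine thinking about the smooth 4-dimensional Poincar\'e conjecture.
\emph{Quantum Topol.}, 1(2):171--208, 2010.

\bibitem[FS95]{FS}
Ronald Fintushel and Ronald~J. Stern.
Immersed spheres in 4-manifolds and the immersed Thom conjecture.
\emph{Turkish J. Math.}, 19(2):145--157, 1995.

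\bibitem[Gil81]{Gil}
Patrick~M. Gilmer.
Configurations of surfaces in 4-manifolds.
\emph{Trans. Amer. Math. Soc.}, 264(2):353--380, 1981.

\bibitem[Gom91]{Gom}
Robert~E. Gompf.
Nuclei of elliptic surfaces.
\emph{Topology}, 30(3):479--511, 1991.

\bibitem[GS99]{GS}
Robert~E. Gompf and Andr\'as~I. Stipsicz.
\emph{4-manifolds and Kirby calculus}.
American Mathematical Society, 1999.

\bibitem[Hed08]{Hed08}
Matthew Hedden.
Some remarks on cabling, contact structures, and complex curves.
In \emph{Proceedings of G\"okova Geometry-Topology Conference 2007}, pages 49--59, 2008.

\bibitem[Hed10]{Hed10}
Matthew Hedden.
Notions of positivity and the Ozsv\'ath-Szab\'o concordance invariant.
\emph{J. Knot Theory Ramifications}, 19(5):617--629, 2010.

\bibitem[Lis07]{Lis}
Paolo Lisca.
Lens spaces, rational balls and the ribbon conjecture.
\emph{Geom. Topol.}, 11:429--472, 2007.

\bibitem[Liu96]{Liu}
Ai-Ko Liu.
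Some new applications of general wall crossing formula, Gompf's conjecture and its applications.
\emph{Math. Res. Lett.}, 3(5):569--585, 1996.

\bibitem[LL01]{LL}
Tian-Jun Li and Ai-Ko Liu.
Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$.
\emph{J. Differential Geom.}, 58(2):331--370, 2001.

\bibitem[LP25]{LP}
Tye Lidman and Lisa Piccirillo.
Distinguishing closed 4-manifolds by slicing.
arXiv:2505.14387, 2025.

\bibitem[MM24]{MM24}
Marco Marengon and Clayton McDonald.
Smoothly slice links in $\CP\#\bCP$.
arXiv:2403.00057, 2024.

\bibitem[MM26]{MM26}
Marco Marengon and Clayton McDonald.
A note on smoothly slice links in $S^2\times S^2$.
arXiv:2602.10862, 2026.

\bibitem[MMP24]{MMP}
Ciprian Manolescu, Marco Marengon, and Lisa Piccirillo.
Relative genus bounds in indefinite four-manifolds.
\emph{Math. Ann.}, 390(1):1481--1506, 2024.

\bibitem[Nor69]{Nor}
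R.~A. Norman.
Dehn's lemma for certain 4-manifolds.
\emph{Invent. Math.}, 7:143--147, 1969.

\bibitem[NW15]{NW}
Yi Ni and Zhongtao Wu.
Cosmetic surgeries on knots in $S^3$.
\emph{J. Reine Angew. Math.}, 706:1--17, 2015.

\bibitem[OS00]{OS00}
Peter Ozsv\'ath and Zolt\'an Szab\'o.
The symplectic Thom conjecture.
\emph{Ann. of Math. (2)}, 151(1):93--124, 2000.

\bibitem[OS03a]{OS03a}
Peter Ozsv\'ath and Zolt\'an Szab\'o.
Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary.
\emph{Adv. Math.}, 173(2):179--261, 2003.

\bibitem[OS03b]{OS03b}
Peter Ozsv\'ath and Zolt\'an Szab\'o.
Knot Floer homology and the four-ball genus.
\emph{Geom. Topol.}, 7:615--639, 2003.

\bibitem[Rub96]{Rub}
Daniel Ruberman.
The minimal genus of an embedded surface of non-negative square in a rational surface.
\emph{Turkish J. Math.}, 20(1):129--133, 1996.

\bibitem[Rud93]{Rud}
Lee Rudolph.
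Quasipositivity as an obstruction to sliceness.
\emph{Bull. Amer. Math. Soc. (N.S.)}, 29(1):51--59, 1993.

\bibitem[Sat16]{Sat}
Kouki Sato.
Topologically slice knots that are not smoothly slice in any definite 4-manifold.
arXiv:1606.06491, 2016.

\bibitem[Str03]{Str}
Sa\v{s}o Strle.
Bounds on genus and geometric intersections from cylindrical end moduli spaces.
\emph{J. Differential Geom.}, 65(3):469--511, 2003.

\bibitem[Suz69]{Suz}
Shin'ichi Suzuki.
Local knots of 2-spheres in 4-manifolds.
\emph{Proc. Japan Acad.}, 45(1):34--38, 1969.

\bibitem[Sza96]{Sza}
Zolt\'an Szab\'o.
Exotic 4-manifolds with $b_2^+=1$.
\emph{Math. Res. Lett.}, 3(6):731--741, 1996.

\bibitem[Tau94]{Tau94}
Clifford~H. Taubes.
The Seiberg-Witten invariants and symplectic forms.
\emph{Math. Res. Lett.}, 1(6):809--822, 1994.

\bibitem[Tau95]{Tau95}
Clifford~H. Taubes.
More constraints on symplectic forms from Seiberg-Witten invariants.
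\emph{Math. Res. Lett.}, 2(1):9--13, 1995.

\bibitem[Tau96]{Tau96}
Clifford~H. Taubes.
$\mathrm{SW}\Rightarrow\mathrm{Gr}$: from the Seiberg-Witten equations to pseudo-holomorphic curves.
\emph{J. Amer. Math. Soc.}, 9(3):845--918, 1996.

\bibitem[Vir75]{Vir}
Oleg~Ya. Viro.
Placements in codimension 2 and boundary.
\emph{Uspekhi Mat. Nauk}, 30(1):231--232, 1975.

\bibitem[Wue26]{Wue}
Bernd~J. Wuebben.
Toward an exotic $S^2\times S^2$ and an exotic $\CP\#\bCP$.
arXiv:2608.17267, version of October 2026.

\end{thebibliography}

\end{document}
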